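\documentclass{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,boxed,vlined]{algorithm2e}
\usepackage[colorlinks=true]{hyperref}
\usepackage[capitalize]{cleveref}
\DontPrintSemicolon
\SetKwInOut{Input}{Input}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\code}{code}
\DeclareMathOperator{\word}{word}

\title{Locally computing with far probes and shared randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study whether local computation algorithms (LCAs) are more powerful than VOLUME algorithms on locally checkable labeling problems (LCLs). An LCA may probe any vertex and has a shared random string, while a VOLUME algorithm explores a connected region and sees only the random bits stored there. Whether some LCL separates the two models, in either the randomized or the deterministic setting, is an open problem from Rozho\v{n}'s survey of local algorithms. We answer it affirmatively in both settings.

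On bounded-degree trees, we give for every $\eps>0$ an LCL that has a randomized LCA with $O(\sqrt n\log n)$ probes per query, but needs $\Omega(n^{1-\eps})$ VOLUME probes even with shared randomness. The algorithm builds on the random edge-coloring approach of Mitrovi\'c, Rubinfeld and Singhal: the pieces into which it shatters a tree are shallow, so the large ones can be located by sampling. On general bounded-degree graphs we obtain exponential gaps. One LCL has randomized complexity $O(\log^2 n)$ for LCAs and $\Omega(\sqrt n)$ in the VOLUME model. Another has deterministic complexity $O(\log^2 n)$ for LCAs and $\Theta(n)$ in the VOLUME model with identifiers in $[n^6]$.
\end{abstract}

\section{Introduction}
Local computation algorithms~\cite{RTVX11,ARVX12} answer queries about a solution to a graph problem while reading only a small part of the graph. They have been designed for many problems whose solutions can be verified locally, including independent sets, matchings, colorings and orientations. Such problems on bounded-degree graphs are formalized as locally checkable labelings (LCLs)~\cite{NS95}. To classify their probe complexities, Rosenbaum and Suomela~\cite{RS20} introduced the VOLUME model, a restricted form of the LCA model that is closer to distributed computing. Results are often proved for both models together~\cite{BGR21,Pen26}, and the two are commonly treated as nearly interchangeable. This paper is about the difference between them.

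\subsection{The problem of separating the two models}
An LCA has two abilities that a VOLUME algorithm lacks. It can make \emph{far probes}, that is, jump to the vertex with any given identifier. It also has \emph{shared randomness}. Rozho\v{n}~\cite[Problem 3.1]{Roz24} asks whether some local problem distinguishes the two models, either randomized or deterministic, on a natural class of graphs.

There has been evidence for a negative answer. G\"o\"os, Hirvonen, Levi, Medina and Suomela~\cite{GHLMS16} showed that far probes can be eliminated in two broad regimes, which we describe in \cref{sec:related}. More recently, Peng~\cite{Pen26} constructed LCLs of randomized complexity $\Theta(\log^k n)$ for all integers $k\ge1$ and $\tilde\Theta(n^x)$ for all rational $x\in(0,1]$, and these bounds hold in both models. We know of no previous LCL that separates the models.

\subsection{Our results}
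Our main result is a separation on trees. It is caused by far probes alone, since the lower bound grants the algorithm every other advantage of an LCA.

\begin{theorem}[Rephrasing of \cref{thm:tree-lb,thm:tree-ub}]\label{thm:main-tree}
For every $\eps>0$ there is an LCL on bounded-degree trees that a randomized LCA solves with $O(\sqrt n\log n)$ probes per query, but for which every randomized VOLUME algorithm needs $\Omega(n^{1-\eps})$ probes. The lower bound holds even with shared randomness and identifiers in $[n]$.
\end{theorem}

The starting point is the approach of Mitrovi\'c, Rubinfeld and Singhal~\cite{MRS25} to orienting and coloring forests. They color the edges at random, which shatters the tree, and answer a query by searching its entire monochromatic piece. We shatter the tree in the same spirit, but use a second property of the pieces: they have height $O(\log n)$. A piece too large to search is hit by a small random sample of vertices, and a short upward walk from the sample identifies it. Thus small pieces are searched from the top and large pieces are found from the bottom. Only the second step needs far probes, and we design an LCL on which it cannot be avoided.

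By~\cite{GHLMS16}, far probes alone give a randomized algorithm at most a polynomial advantage. On general graphs, we show that shared randomness alone can give an exponential one.

\begin{theorem}[Rephrasing of \cref{thm:shared}]\label{thm:main-shared}
There is an LCL on graphs of maximum degree $4$ that a randomized LCA solves with $O(\log^2 n)$ probes per query and no far probes, but for which every randomized VOLUME algorithm needs $\Omega(\sqrt n)$ probes.
\end{theorem}

Finally, for deterministic algorithms the advantage of far probes can itself be exponential.

\begin{theorem}[Rephrasing of \cref{thm:det-lb,thm:det-ub}]\label{thm:main-det}
There is an LCL on graphs of maximum degree $6$ that a deterministic LCA solves with $O(\log^2 n)$ probes per query, but for which every deterministic VOLUME algorithm with identifiers in $[M]$, $M\ge n$, needs $\Omega(\min\{n,M^{1/6}\})$ probes.
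\end{theorem}

In particular, the lower bound is $\Omega(n^{1/6})$ when both models use the identifiers $[n]$. For $M\ge n^6$ it is linear, which matches the cost of exploring the whole component.

\subsubsection{Future directions:}
We do not know whether trees admit an exponential separation, or any deterministic one. We also do not know whether the $\sqrt n$ in \cref{thm:main-tree} can be replaced by a smaller power of $n$. Our problems use input labels and were built for the purpose, so it would be interesting to find a separation for a classical problem.

\subsection{Related work}\label{sec:related}
\subparagraph{Far probes:}
The results of~\cite{GHLMS16} apply to all LCLs on bounded-degree graphs. First, a deterministic LCA with $o(\sqrt{\log n})$ probes can be simulated by a distributed algorithm. Second, an LCA with $t(n)=O(n^{1/4})$ probes can be replaced by one that makes $t(n^4)$ probes, all in a connected region, and uses shared randomness. \cref{thm:main-tree} shows that the second simulation must lose a polynomial factor in general, and \cref{thm:main-det} shows that it cannot be made deterministic. The same paper notes that far probes help with binary consensus, which is not an LCL.

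\subparagraph{Shared randomness:}
Balliu et al.~\cite{BGK+25} gave an LCL that takes $O(\log n)$ rounds in the LOCAL model with shared randomness and $\Omega(\sqrt n)$ rounds without it. A logarithmic round bound gives only a polynomial probe bound, so this does not imply \cref{thm:main-shared}. We borrow their task, in which bits are carried across a grid and one must match an input, and their lower-bound idea. What is new is a version of the task in which each vertex needs to check only a logarithmic-size corner of the grid.

\subparagraph{LCA shattering:}
Besides the shattering step, we take from~\cite{MRS25} the idea of a lower bound that hides a small random substructure in a fixed tree. The option of declining an expensive task comes from the hierarchical coloring problems of Chang and Pettie~\cite{CP19}. Peng~\cite{Pen26} uses input distributions whose correct answer does not depend on the solver's choices. We obtain that property from Shamir's secret sharing~\cite{Sha79}.

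\subparagraph{Other related work:}
Handling malformed inputs by chains of pointers to an error is a standard technique; see, e.g.,~\cite{BBOS20}. Running a deterministic algorithm on an illegal instance with random identifiers is the method of Brandt, Grunau and Rozho\v{n}~\cite{BGR21}. The gadget behind \cref{thm:main-det} encodes the retraction form of the weak pigeonhole principle, also known as the lossy code problem~\cite{Jer07,Kor22}.

\section{Preliminaries}
\subsection{LCA and VOLUME models}
An input is an $n$-vertex graph of maximum degree $\Delta=O(1)$. Each vertex has a distinct identifier (ID), a numbering of its incident edges by \emph{ports}, and an input label from a fixed finite set. An LCL asks for an output label at each vertex, also from a fixed finite set. The output is valid if every vertex satisfies a rule that depends only on the labeled, port-numbered ball of constant radius around it, and not on IDs. There is no promise about the input labels.

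In both models the algorithm knows $n$, receives a query vertex, and must return its output. Queries are answered independently of each other. The probe complexity is the maximum number of probes made for one query.

A \emph{VOLUME algorithm} starts with only the query vertex visited. A probe names a visited vertex and one of its ports, and visits the corresponding neighbor. Visiting a vertex reveals its ID, degree and input label and, for randomized algorithms, its private random string. The IDs come from $[M]$ for some $M\ge n$, usually polynomial in $n$.

For an \emph{LCA}, the IDs are $[n]$. It may also make a far probe, which visits the vertex with a given ID, and all queries can read one shared random string for free.

Our randomized algorithms produce an everywhere valid output with probability at least $1-1/n$. Our randomized lower bounds apply already to success probability $0.9$, and with IDs in $[n]$.

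\subsection{Tools and notation}
Input labels will specify a constant number of \emph{pointers}, each of which is a port or is absent. For a pointer $f$, let $fz$ be the neighbor of $z$ at that port, and let $fz=z$ if the pointer is absent or names no existing port. The \emph{$f$-depth} $\dep_f(z)$ is the least $i\ge0$ such that $f$ fixes $f^iz$, or $\infty$ if there is none. When it is finite, the \emph{$f$-root} of $z$ is $f^*z=f^{\dep_f(z)}z$.

A pointer $f$ may be declared \emph{reversible}. Each label then names an additional return port, and the $f$-pointer of $z$ counts as absent unless the return port of its target leads back to $z$. Thus every $w$ has at most one $z\ne w$ with $fz=w$, and $O(1)$ probes find it. In particular, a vertex of finite $f$-depth is determined by its $f$-root and its $f$-depth.

We assume throughout that $n$ is sufficiently large.

\section{Separation in bounded-degree trees}
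Fix an integer $d\ge4$ and a prime $q>d$. We define an LCL $\Pi_d$ on trees of maximum degree $d+1$.

\subparagraph{Input.}
The label of $v$ gives a type, \emph{upper} or \emph{lower}, and a symbol $x(v)\in\F_q$. It also names a parent port and $d$ numbered child ports, which are distinct and may be absent. We say that $w$ is the $i$-th child of $v$ if the $i$-th child port of $v$ leads to $w$ and the parent port of $w$ leads to $v$. On any tree, this defines a rooted forest.

\subparagraph{Output.}
Each vertex $v$ outputs an index $j(v)\in[d]$, a value $y(v)\in\F_q$, and whether it is \emph{flagged}. Its $j(v)$-th child, if there is one, is \emph{dropped}, and its other children are \emph{kept}. Let $P_v$ be the polynomial over $\F_q$ of degree at most $d-2$ such that, for each $i\in[d]\setminus\{j(v)\}$, $P_v(i)$ is the value of the $i$-th child of $v$, or $0$ if that child does not exist. The rules are as follows.
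\begin{description}
\item[(T1)] A vertex with a flagged kept child is flagged.
\item[(T2)] A flagged upper vertex has a flagged kept child.
\item[(T3)] An unflagged lower vertex $v$ has $y(v)=x(v)+P_v(0)$.
\end{description}
So a lower vertex may avoid its computation by raising a flag, but the upper vertices above it must then find out.

\subsection{Lower bound for VOLUME algorithms}
We hide a few large lower trees beneath a large upper tree. The lower trees are too expensive to evaluate, and too well hidden for the root to notice their flags.

\begin{theorem}\label{thm:tree-lb}
Any VOLUME algorithm that solves $\Pi_d$ with probability at least $0.9$, even with shared randomness, needs $\Omega(n^\theta)$ probes, where
\[\theta=\frac{\log((d-1)/2)}{\log(2d)}.\]
\end{theorem}

Note that $\theta>1/2$ for $d\ge10$, and that $\theta\to1$ as $d$ grows.

We first describe the lower trees. Let $L$ be the complete $d$-ary tree of height $h$. Given $\sigma\in\F_q$, assign \emph{shares} to its vertices from the top down. The root has share $\sigma$. An internal vertex with share $a$ independently picks a uniformly random polynomial $P$ of degree at most $d-2$ with $P(0)=a$, and gives the share $P(i)$ to its $i$-th child.

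\begin{lemma}\label{lem:shares}
For any set $S$ of fewer than $(d-1)^h$ leaves of $L$, the joint distribution of the shares in $S$ does not depend on $\sigma$.
\end{lemma}
\begin{proof}
We induct on $h$. For $h=0$ the set is empty. Otherwise, call a child of the root \emph{heavy} if its subtree contains at least $(d-1)^{h-1}$ elements of $S$. There are at most $d-2$ heavy children, so their shares are independent and uniform whatever $\sigma$ is. Given the shares of all the children, the $d$ subtrees are independent. By induction, the distribution of the shares of $S$ below a non-heavy child does not depend on that child's share. The lemma follows.
\end{proof}

\begin{proof}[Proof of \cref{thm:tree-lb}]
Let $h$ be the largest integer with $8(2d)^h\le n$, so that $((d-1)/2)^h=\Theta(n^\theta)$. Suppose for contradiction that $\Aa$ solves $\Pi_d$ with $t$ probes, where $t+1\le0.1((d-1)/2)^h$. We build a fixed input $G_0$ and a random input $G_1$.
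\begin{description}
\item[Upper tree:] Both inputs contain a complete $d$-ary tree $U$ of height $h$, whose vertices are upper and have symbol $0$.
\item[Hidden tree:] Choose a random binary subtree $H$ of $U$. It contains the root, and each of its vertices above the leaf level independently selects a uniformly random pair of children. So $H$ has $2^h$ leaves, and any given leaf of $U$ belongs to $H$ with probability $(2/d)^h$.
\item[Lower trees:] Choose $\sigma\in\F_q$ uniformly and assign shares to $L$. Make the vertices of $L$ lower, with symbol equal to the share at the leaves and to $0$ elsewhere. In $G_1$, replace each leaf of $H$ by the root of a copy of this labeled tree. The input $G_0$ has no lower trees.
\item[Padding:] In both inputs, hang a path from the root of $U$ to bring the number of vertices to $n$. Its vertices are upper, have symbol $0$, and name no parent or children.
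\end{description}
Before padding there are at most $2d^h+2^h\cdot2d^h\le n/2$ vertices, so both paths have at least $n/2$ vertices. Give the vertices of $U$ and the first $\lfloor n/2\rfloor$ path vertices the same IDs in both inputs. Choose all IDs and ports independently of the shares.

\subparagraph{The root is usually unflagged.}
By (T2), a valid output on $G_0$ has no flags. So on $G_0$, the algorithm leaves the root of $U$ unflagged with probability at least $0.9$. Fix its random bits. The query at the root of $G_0$ visits at most $t+1$ leaves of $U$, and it runs identically on $G_1$ unless one of these leaves is in $H$. That has probability at most $(t+1)(2/d)^h\le0.1$. Hence, with probability at least $0.7$, the output on $G_1$ is valid and leaves the root unflagged.

\subparagraph{Such an output reveals $\sigma$.}
Every internal vertex of $H$ has a kept child in $H$, since only one child is dropped. So there is a path of kept edges from the root of $U$ to the root of some lower tree. By (T1), that lower root is unflagged.

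Now consider any unflagged lower root. By (T1), all vertices reachable from it along kept edges are unflagged. We claim that each of them outputs its share. For a leaf this is (T3). For an internal vertex $v$, by induction $P_v$ agrees at $d-1$ points with the polynomial that produced the shares of its children, so the two are equal and (T3) gives the claim. Therefore every unflagged lower root outputs $\sigma$.

\subparagraph{But $\sigma$ cannot be guessed.}
Consider the procedure that knows $H$, runs $\Aa$ at all $2^h$ lower roots, and returns the value of the first unflagged one, or $0$ if there is none. We have shown that it returns $\sigma$ with probability at least $0.7$. It reads the shares of at most $2^h(t+1)<(d-1)^h$ leaves of $L$. Once $H$ and the random bits are fixed, each possible run of the procedure is the event that a particular set of fewer than $(d-1)^h$ leaves have particular shares. By \cref{lem:shares}, the run is independent of $\sigma$. So the procedure is correct with probability $1/q<0.7$, a contradiction.
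\end{proof}

\subsection{Algorithm with far probes}
\begin{theorem}\label{thm:tree-ub}
For fixed $d$, there is a randomized LCA that solves $\Pi_d$ on forests with $O(\sqrt n\log n)$ probes per query.
\end{theorem}
\begin{proof}
The LCA is \cref{alg:tree}. We write $T(v)$ for the set of vertices reachable from $v$ by descending along kept edges, including $v$ itself.

\begin{algorithm}[ht]
\Input{Forest with $n$ vertices, with probe access; query vertex $v$}
From the shared randomness, take an independent uniform $j(w)\in[d]$ for every ID $w$, and a list $S$ of $\lceil\sqrt n\rceil$ independent uniform IDs.\;
\ForEach{$s\in S$}{
Visit $s$ by a far probe, and walk upward from it for as long as the edges are kept.\;
Flag the first lower vertex of this walk, if there is one, and all later vertices.\;
}
\uIf{$v$ is flagged or upper}{Set $y(v)=0$.}
\Else{Search all of $T(v)$. Compute its values from the bottom up, using (T3) at lower vertices and $0$ at upper vertices.}
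Return $j(v)$, $y(v)$ and the flag of $v$.\;
\caption{LCA for $\Pi_d$}\label{alg:tree}
\end{algorithm}

\subparagraph{Correctness.}
All queries compute the same set of flagged vertices. A vertex $v$ is flagged exactly when $T(v)$ contains a lower vertex $w$ such that $T(w)$ meets $S$. This gives (T1). If $v$ is upper then $w\ne v$, so the child of $v$ leading to $w$ is flagged, which gives (T2). If $v$ is lower and unflagged, then all of $T(v)$ is unflagged. The values that its query computes are therefore the values that those vertices output, which gives (T3).

\subparagraph{Probe complexity.}
Let $k=\lceil3d\ln n\rceil$. Each vertex starts at most one upward path with $k$ edges. These edges have different parents, so they are all kept with probability $(1-1/d)^k\le n^{-3}$. Hence, except with probability $n^{-2}$, every walk has fewer than $k$ steps, and the loop uses $O(\sqrt n\log n)$ probes.

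Next, condition on the indices $j(\cdot)$. A set $T(v)$ with at least $3\sqrt n\ln n$ vertices avoids $S$ with probability at most $(1-3\ln n/\sqrt n)^{\sqrt n}\le n^{-3}$. We search $T(v)$ only when $v$ is lower and unflagged, and then $T(v)$ avoids $S$. So, except with probability $n^{-2}$, every search uses $O(\sqrt n\log n)$ probes. Stopping any query that exceeds these bounds makes the probe bound worst-case, with failure probability at most $2n^{-2}$.
\end{proof}

\section{Separations in bounded-degree graphs}
Both problems in this section are meant for grid-like inputs, but have to be solvable on all inputs. We first set up a way to deal with malformed grids using polylogarithmically many probes.

\subsection{Faults and alarms}\label{sec:alarms}
The input has two pointers $r$ and $u$, possibly some \emph{extra} pointers, and a mark that declares some vertices \emph{diagonal}. One should think of $r$ as moving along a row and $u$ as moving up a column. A vertex $z$ is \emph{faulty} if it violates one of the following conditions. (\cref{sec:det} adds two more.)
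\begin{description}
\item[(F1)] For every pointer $f\ne r$, we have $rfz=frz$, and $r$ fixes $z$ if and only if it fixes $fz$.
\item[(F2)] The pointer $u$ fixes $z$ if and only if it fixes $rz$.
\item[(F3)] If $z$ is diagonal, then so is $ruz$. If $z$ is diagonal and fixed by $r$, then it is fixed by $u$.
\end{description}
Each vertex outputs whether it raises an \emph{alarm}, subject to one rule.
\begin{description}
\item[(A)] If $z$ raises an alarm, then $z$ is faulty, or some pointer leads from $z$ to a different vertex that raises an alarm.
\end{description}
If there are no faulty vertices and the pointers form an acyclic digraph, then a valid output has no alarms.

Our algorithms use a parameter $\ell=O(\log n)$. Call $z$ \emph{suspect} if some faulty vertex has the form $r^ju^ifz$, where $0\le i,j\le\ell$ and $f$ is the identity or an extra pointer. This can be tested with $O(\ell^2)$ probes.

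\begin{lemma}\label{lem:alarm}
Rule (A) holds if exactly the suspect vertices raise alarms.
\end{lemma}
\begin{proof}
Let $z$ be suspect but not faulty, and take a shortest sequence of pointers of the allowed form that leads from $z$ to a faulty vertex. By minimality, its first step moves to a different vertex. The remaining steps again have the allowed form, so that vertex is suspect.
\end{proof}

\begin{lemma}\label{lem:strip}
Suppose that none of $z,rz,\dots,r^\ell z$ is faulty, and let $f\ne r$ be a pointer. Then $fr^jz=r^jfz$ for $0\le j\le\ell+1$. If either of $\dep_r(z)$ and $\dep_r(fz)$ is at most $\ell$, then they are equal.
\end{lemma}
\begin{proof}
The first statement follows from (F1) by induction on $j$. Then (F1) also shows, for $j\le\ell$, that $r$ fixes $r^jz$ if and only if it fixes $r^jfz$.
\end{proof}

\begin{lemma}\label{lem:square}
Let $y$ be diagonal with $\dep_r(y)=k\le\ell$, and suppose that no $r^ju^iy$ with $0\le i,j\le\ell$ is faulty. Then $\dep_r(u^ky)=k$, and $u^ir^jy=r^ju^iy$ for $0\le i,j\le k$. Moreover, for $0\le j\le k$, the vertex $r^jy$ has $u$-depth at most $k$ and $u$-root $r^ju^ky$.
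\end{lemma}
\begin{proof}
Write $y_{i,j}=r^ju^iy$. Applying \cref{lem:strip} to $y,uy,\dots,u^ky$ shows that all of them have $r$-depth $k$, and that $uy_{i,j}=y_{i+1,j}$ for $i,j\le k$. This gives the first two claims. Since $y_{i+1,i+1}=ruy_{i,i}$, condition (F3) shows that $y_{k,k}$ is diagonal. It is fixed by $r$, and hence by $u$. By (F2), $u$ then fixes $y_{k,k-1},\dots,y_{k,0}$ as well.
\end{proof}

\subsection{Shared randomness}
For the problem $\Pi_{\rm sh}$, the pointer $u$ is reversible, there are no extra pointers, and each vertex has an input bit $x(z)$. The $u$-pointers divide the vertices into directed paths and cycles, which we call \emph{wires}. A vertex is a \emph{foot} if no other vertex has its $u$-pointer to it.

Besides the alarm, each vertex outputs a bit $\beta(z)$ and whether it is \emph{content}. Call $z$ \emph{good} if it is not a foot or if $\beta(z)=x(z)$. The rules are (A) and the following.
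\begin{description}
\item[(S1)] If $z$ raises no alarm, then $\beta(z)=\beta(uz)$.
\item[(S2)] If $z$ is content, then $z$ is good, or $rz\ne z$ and $rz$ is content.
\item[(S3)] A diagonal vertex is content or raises an alarm.
\end{description}

\begin{theorem}\label{thm:shared}
On graphs of maximum degree $4$, any VOLUME algorithm that solves $\Pi_{\rm sh}$ with probability at least $0.9$ needs $\Omega(\sqrt n)$ probes. There is a randomized LCA that solves it with $O(\log^2n)$ probes per query and no far probes.
\end{theorem}
\begin{proof}
\emph{Lower bound.} Let $K=\lfloor\sqrt n\rfloor-1$. Take the grid $\{0,\dots,K\}^2$, padded with isolated vertices, with fixed IDs. Let $u$ decrease the first coordinate and $r$ the second, each being absent when that coordinate is $0$. Mark the vertices $(i,i)$ as diagonal. The feet in the grid are the vertices of row $K$. Their input bits form a vector $X$, to be chosen below, and all other input bits are $0$.

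No vertex is faulty, so a valid output has no alarms. Let $Y$ and $Z$ be the vectors of $\beta$-outputs in rows $0$ and $K$. In a valid output, $Y=Z$ by (S1). By (S3) at $(K,K)$ and by (S2), $Z$ agrees with $X$ in some coordinate.

Suppose the algorithm makes fewer than $K/2$ probes. Then the queries in row $0$ and the queries in row $K$ visit disjoint sets of vertices. So $Y$ and $Z$ are independent, and the distribution of $Y$ does not depend on $X$. Let $y$ be a most likely value of $Y$, and let $X$ be its bitwise complement. Success requires $Y=Z\ne y$. By independence, this has probability at most $\max_{y'\ne y}\Pr[Y=y']\le1/2$.

\emph{Upper bound.} Let $\ell=\lceil2\log_2n\rceil$, and take shared random bits $R_0,\dots,R_\ell$. Call a wire \emph{short} if it is a path with at most $\ell$ edges. The output at $z$ is as follows.
\begin{enumerate}
\item Raise an alarm if and only if $z$ is suspect.
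\item If the wire of $z$ is short, let $\beta(z)$ be the input bit of its foot. Otherwise, let $\beta(z)=R_{\dep_r(z)}$ if $\dep_r(z)\le\ell$, and $\beta(z)=0$ if not.
\item Be content if and only if $\dep_r(z)>\ell$ or one of $z,rz,\dots,r^\ell z$ is good.
\end{enumerate}
Each value of $\beta$ takes $O(\ell)$ probes, so the total is $O(\ell^2)$.

Rule (A) holds by \cref{lem:alarm}. Rule (S1) holds by \cref{lem:strip}, since $z$ and $uz$ lie on the same wire. For (S3), let $z$ be diagonal and not suspect. If $\dep_r(z)>\ell$, then $z$ is content. Otherwise $\dep_u(z)\le\ell$ by \cref{lem:square}. Then $z$ either is not a foot or is the foot of a short wire, and in both cases it is good and hence content.

Rule (S2) can fail only when $\dep_r(z)=\ell+1$ and none of $rz,\dots,r^{\ell+1}z$ is good. For that to happen, these $\ell+1$ vertices must all be feet of wires that are not short. They then output $R_\ell,\dots,R_0$, and all of these differ from the respective input bits with probability $2^{-\ell-1}$. A union bound over $z$ gives failure probability at most $1/n$.
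\end{proof}

\subsection{Deterministic algorithms}\label{sec:det}
The last problem asks for a symbol to be copied along a row. The solver may stop copying at position $k$ if it can compress every string in $\{0,1,2\}^k$ to $k$ bits and decompress it again. This is impossible on a complete instance. But an $n$-vertex graph holds at most $n$ strings, so for $k=\lceil\log_2n\rceil$ an LCA can compress a string to the ID of the place where it is stored, and decompress by a far probe.

For the problem $\Pi_{\rm det}$, the pointer $r$ is reversible and there are three extra pointers $c,s_1,s_2$. Each vertex has a symbol $x(z)\in\{0,1,2\}$ and may be marked as a \emph{gate}. We use the definitions of \cref{sec:alarms}, except that a vertex is also faulty if it violates one of these conditions.
\begin{description}
\item[(F4)] $x(uz)=x(z)$.
\item[(F5)] If $z$ is a gate, then $s_1z$ and $s_2z$ are diagonal.
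\end{description}
Besides the alarm, each vertex outputs $o(z)\in\{0,1,2\}$, $\beta(z)\in\{0,1,\bot\}$ and $\eta(z)\in\{0,1,2,\bot\}$. It also outputs whether it \emph{claims}, whether it \emph{differs}, and whether it \emph{agrees}. Call $z$ a \emph{mismatch} if $\beta(s_1z)\notin\{\bot,x(s_2z)\}$, and \emph{decoded} if $\eta(s_2z)=x(s_1z)$. The rules are (A) and the following.
\begin{description}
\item[(D1)] If $rz=z$, then $o(z)=x(z)$. Otherwise, $o(z)=o(rz)$ or $z$ claims.
\item[(D2)] If $cz$ claims, then $z$ claims or raises an alarm.
\item[(D3)] $\beta(z)\in\{\bot,\beta(uz)\}$ and $\eta(z)\in\{\bot,\eta(uz)\}$.
\item[(D4)] A gate that claims must differ, agree, or raise an alarm.
\item[(D5)] If $z$ differs, then $rz\ne z$, and either $z$ is a mismatch or $rz$ differs.
\item[(D6)] If $z$ agrees and $rz\ne z$, then $z$ is decoded and $rz$ agrees.
\end{description}
Here $\beta$ carries the compressed strings and $\eta$ the decompressed ones. A gate compares the compression of one string with a second string, and if they coincide, it checks that the second decompresses to the first.

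\subsubsection{Lower bound for VOLUME algorithms}
\begin{theorem}\label{thm:det-lb}
On graphs of maximum degree $6$ with IDs in $[M]$, any deterministic VOLUME algorithm for $\Pi_{\rm det}$ needs $\Omega(\min\{n,M^{1/6}\})$ probes.
\end{theorem}
\begin{proof}
Let $\Aa$ solve $\Pi_{\rm det}$ on $n$-vertex graphs with $t$ probes, and let $K=t+1$. View $\Aa$ as a decision tree in which a probe refers to a visited vertex by the time it was visited. Extend it arbitrarily so that it gives an output after at most $t$ probes on any sequence of answers. We can then run it on graphs that are too large and have repeated IDs.

We construct such a graph $W$ from the following pieces.
\begin{description}
\item[Data trees:] For each $1\le k\le K$ and $a\in\{0,1,2\}^k$, take a complete ternary tree $D_a$ of height $k$ with leaves indexed by $\{0,1,2\}^k$. Its parent pointer is $u$.
\item[Control tree:] Take a binary tree of height $O(K)$ with root $w_0$ and parent pointer $c$. It has one leaf for each pair $(a,b)\in\{0,1,2\}^k\times\{0,1\}^k$ with $1\le k\le K$. From this leaf, $s_1$ leads to leaf $b$ of $D_a$, and $s_2$ leads to leaf $a$ of $D_b$.
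\item[Rows:] Take $K+1$ copies of all of the above, and write $(w,j)$ for copy $j\in\{0,\dots,K\}$ of $w$. For $j\ge1$ let $r(w,j)=(w,j-1)$. All pointers not yet mentioned are absent.
\item[Marks:] The vertex $(w,j)$ is diagonal if $w$ has depth $j$ in a data tree. It is a gate if $w$ is a control leaf whose strings have length $j$.
\item[Symbols and IDs:] Let $x(w,j)=a_j$ when $w\in D_a$ and $1\le j\le|a|$. Let $x(w_0,0)$ be a uniformly random bit $\xi$, and let all other symbols be $0$. Each vertex gets an independent uniform ID in $[M]$.
\end{description}
The edges of $W$ are those used by pointers. Its maximum degree is at most $6$, and no vertex is faulty. The pointers form an acyclic digraph in which every directed path has length $O(K)$.

The query at $(w_0,K)$ cannot visit $(w_0,0)$, which is at distance $K$. So with probability at least $1/2$ we have $o(w_0,K)\ne\xi$. We show that, in this case, a violated rule can be found with probability at least $1/3$ using only $O(K^2)$ queries.

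\subparagraph{Finding a violation.}
Let $\rho$ be the checking radius of $\Pi_{\rm det}$. To \emph{inspect} a vertex, query everything within distance $\rho$ of it and test its rules. If an inspected vertex raises an alarm, we follow the pointers promised by (A), inspecting as we go. As there are no faults, this reaches a violation within $O(K)$ steps. So we describe what happens when no inspected vertex raises an alarm or violates a rule.

First inspect $(w_0,0),\dots,(w_0,K)$. By (D1), some $(w_0,k)$ with $k\ge1$ claims; take the least such $k$. For $a\in\{0,1,2\}^k$, let $B(a)$ and $E(a)$ be the strings of $\beta$-outputs and $\eta$-outputs at copies $1,\dots,k$ of the root of $D_a$, with $\bot$ read as $0$. Choose $a$ uniformly, and find $b=B(a)$ with $k$ queries. The map $E\circ B$ takes at most $2^k$ values, so
\[\Pr[E(b)\ne a]\ge1-(2/3)^k\ge1/3.\]

Let $g$ be the control leaf $(a,b)$. Inspect the $c$-path from $(g,k)$ to $(w_0,k)$. For each $0\le j\le k$, inspect $(g,j)$ and the $u$-paths from $s_1(g,j)$ and $s_2(g,j)$ to their roots. By (D2) the gate $(g,k)$ claims, so by (D4) it differs or agrees. If it differs, then by (D5) some $(g,j)$ with $1\le j\le k$ is a mismatch. By (D3) this gives $B(a)_j\ne b_j$, which is false. If it agrees, then (D6) and (D3) give $E(b)=a$. So whenever $E(b)\ne a$, we must have met a violation.

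\subparagraph{Returning to a legal input.}
Overall, the procedure finds a violation with probability at least $1/6$. Its queries visit $O(K^3)$ vertices. Which vertex is visited next depends only on $\xi$, the procedure's own coins, and the IDs seen so far. Hence each newly visited vertex has a fresh uniform ID, and two distinct visited vertices share an ID with probability $O(K^6/M)$. Unless $K=\Omega(M^{1/6})$, there is therefore an outcome in which a rule is violated at some vertex $z$ and all visited vertices have distinct IDs.

In that outcome, let $S$ be the set of vertices visited by the queries within distance $\rho$ of $z$, so that $|S|=O(K)$. Form a graph from all edges incident to $S$, preserving the IDs, labels and ports of the vertices in $S$. Unless $K=\Omega(n)$, it has at most $n$ vertices. Add isolated vertices to reach $n$, and give the vertices outside $S$ unused IDs and any legal ports and labels. This is a legal input. On it, the queries within distance $\rho$ of $z$ run exactly as they did on $W$, so $\Aa$ violates the same rule. This contradicts the correctness of $\Aa$.
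\end{proof}

\subsubsection{Algorithm with far probes}
\begin{theorem}\label{thm:det-ub}
There is a deterministic LCA that solves $\Pi_{\rm det}$ with $O(\log^2n)$ probes per query.
\end{theorem}
\begin{proof}
Let $\ell=\lceil\log_2n\rceil$, and let $\code(v)\in\{0,1\}^\ell$ be the binary representation of the ID of $v$ minus one. Suppose that $r$ fixes $v$, and that for each $j\in[\ell]$ there is a vertex with $r$-root $v$ and $r$-depth $j$. These vertices are unique because $r$ is reversible, and we let $\word(v)\in\{0,1,2\}^\ell$ list their symbols. For all other $v$, $\word(v)$ is undefined. It can be read with $O(\ell)$ probes. The LCA is \cref{alg:det}.

\begin{algorithm}[ht]
\Input{Graph with $n$ vertices, with probe access; query vertex $z$}
Raise an alarm if and only if $z$ is suspect. Claim if and only if $\dep_r(z)=\ell$.\;
Set $o(z)=x(r^*z)$ if $\dep_r(z)<\ell$, and $o(z)=0$ otherwise.\;
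Set $\beta(z)=\eta(z)=\bot$.\;
\If{$\dep_u(z)\le\ell$ and $1\le\dep_r(u^*z)\le\ell$}{
Let $j=\dep_r(u^*z)$ and $v=r^*u^*z$. Set $\beta(z)=\code(v)_j$.\;
\If{$\word(v)=\code(v')$ for some vertex $v'$}{
Visit $v'$ by a far probe. If $\word(v')$ is defined, set $\eta(z)=\word(v')_j$.\;
}
}
Differ if and only if $\dep_r(z)\le\ell$ and some $r^iz$ with $0\le i<\dep_r(z)$ is a mismatch.\;
Agree if and only if $\dep_r(z)\le\ell$ and every $r^iz$ with $0\le i<\dep_r(z)$ is decoded.\;
\caption{Deterministic LCA for $\Pi_{\rm det}$}\label{alg:det}
\end{algorithm}

Each value of $\beta$ or $\eta$ takes $O(\ell)$ probes, and the last two lines need $O(\ell)$ such values. Together with the test for being suspect, this makes $O(\ell^2)$ probes.

\subparagraph{Correctness.}
Rule (A) holds by \cref{lem:alarm}, and (D2) holds by \cref{lem:strip}. Rules (D1), (D5) and (D6) are immediate from the definitions. For (D3), if $\dep_u(z)\le\ell$ then $z$ and $uz$ have the same $u$-root and compute the same values, and otherwise $\beta(z)=\eta(z)=\bot$.

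It remains to check (D4). Let $z$ be a gate with $\dep_r(z)=\ell$ that is not suspect, and write $z_j=r^{\ell-j}z$ for $j\in[\ell]$. Let $\nu\in\{1,2\}$ and $y_\nu=s_\nu z$. By (F5) and \cref{lem:strip}, $y_\nu$ is diagonal, it has $r$-depth $\ell$, and $s_\nu z_j=r^{\ell-j}y_\nu$. Since $z$ is not suspect, \cref{lem:square} applies to $y_\nu$. It shows that $s_\nu z_j$ has $u$-depth at most $\ell$, and that its $u$-root is the vertex with $r$-depth $j$ and $r$-root $v_\nu=r^\ell u^\ell y_\nu$. No vertex on this $u$-path is faulty, so by (F4) the symbol is constant along it. Therefore, for all $j\in[\ell]$,
\[x(s_\nu z_j)=\word(v_\nu)_j\qquad\text{and}\qquad\beta(s_1z_j)=\code(v_1)_j.\]
If $z$ does not differ, then no $z_j$ is a mismatch, so $\word(v_2)=\code(v_1)$. The far probe made in computing $\eta(s_2z_j)$ then lands on $v_1$, and
\[\eta(s_2z_j)=\word(v_1)_j=x(s_1z_j).\]
So every $z_j$ is decoded, and $z$ agrees.
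\end{proof}

\end{document}
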